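\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\noindent}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\zy}{{\bf z}}
\newcommand{\wy}{{\bf w}}
\newcommand{\vy}{{\bf v}}
\newcommand{\ry}{{\bf r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Av}{{\rm Av}}

\begin{document}
\title{On Selleri's Synchrony and the Largest Sagnac Effect\\ Allowed by a Given Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\n{\bf Abstract} Selleri's argument for absolute simultaneity is examined for closed fibres of any shape, in any motion. Each fibre has exactly one synchronization in which the one-way speeds of light are the same all around it. For a plane loop on a rotating platform this synchronization is inertial only if the loop is a centred circle, and different loops on one platform select incompatible simultaneities. The `zero acceleration discontinuity' is then replaced by an optimal inequality. Among all motions of an inextensible fibre of proper length $L$, with proper accelerations at most $a$ and $aL\le10^{-6}c^2$, the uniformly rotating circle has the largest mean Sagnac delay. The inequality is exact in special relativity, and no symmetry or stationarity is assumed.
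\normalsize

\tableofcontents

\section{Introduction}

Franco Selleri's best known objection to special relativity (SR) concerns the rim of a rotating disc \cite{S97,S04}. Light takes different times to go around the rim in the two directions. All points of the rim are equivalent, so, he argued, the local speeds of light must differ in the same ratio. This ratio does not change if the disc is enlarged at constant rim speed, although the acceleration tends to zero. He concluded that light propagates anisotropically in moving inertial systems too. The fibre conveyors of Wang and coworkers \cite{W03,W04}, which show a Sagnac effect while most of the fibre moves uniformly, were later taken as a confirmation. The debate continues \cite{Sp21,La26,MC25}.

Mamone-Capria \cite{MC22} isolated the valid core of the argument in a Proposition: on a uniformly rotating rim, instantaneous and average speeds of light agree for just one synchronization, that of the inertial coordinate system (cs) of the centre. He also showed that SR accounts for the circular and the linear effect, and that no discontinuity arises with standard synchrony. A closely related analysis of the rim is due to Kassner \cite{K12}.

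More general arrangements have been studied since Selleri's first papers. Wucknitz \cite{Wu04} treated belts of any shape, and stressed that the acceleration does not enter the formula for the delay. Ori and Avron \cite{OA16} wrote down the exact propagation equation for a deformable fibre and evaluated the delay to first order in $v/c$. Frauendiener \cite{F18} did similar work in curved space-time. Minguzzi \cite{Mi} has obtained, for stationary systems of clocks, synchronizations of constant anisotropy, which minimize the maximal anisotropy. When the space of clocks is a loop, his synchronization is the stationary case of the one constructed below.

Two questions remain. Is it a general fact, or an accident of the circle, that Selleri's requirement selects an inertial synchrony? And could some ingenious motion of a fibre produce a given Sagnac effect with less acceleration than the circle needs? I have found no answer to either in the literature. The answer to the second is the main result of this paper: for an inextensible fibre of proper length $L$, with proper accelerations at most $a$, the long-time mean of the delay satisfies
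\begin{equation}\label{main}
|\Av\,\Delta T|\le\frac{2L}{c}\,\beta_a,\qquad\mbox{where}\quad
\frac{2\pi\beta_a^2}{(1-\beta_a^2)^{3/2}}=\frac{aL}{c^2},
\end{equation}
provided that $aL\le10^{-6}c^2$. The rotating circle gives equality.

The paper is arranged as follows. Section 2 describes a moving fibre. In \S3 the Proposition of \cite{MC22} is extended to arbitrary motions, and in \S4 it is shown how exceptional its `inertial' conclusion is. Section 5 proves \eqref{main}, with a finite-time version and the case of equality. The consequences for the zero acceleration argument are drawn in \S6.

\section{Sagnac's experiment with a moving fibre}

We put $c=1$, except in final statements. The Minkowski product $\ip{\cdot}{\cdot}$ has signature $(+,+,+,-)$.

A {\sl closed fibre} is a smooth immersion $X(\tau,x)$ of a cylinder $\Sigma$ into Minkowski space-time. The periodic coordinate $x$ labels the material points, and $\tau\in\mathbb R$ is proper time along their worldlines. Thus $u=X_\tau$ is the 4-velocity and $A=u_\tau$ is the 4-acceleration. Write
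\[
X_x=\rho e-bu,\qquad \theta=d\tau-b\,dx,\qquad dl=\rho\,dx,
\]
where $\rho>0$ and $e$ is a unit vector orthogonal to $u$. The induced metric is $dl^2-\theta^2$, and $dl$ is the element of proper length.

The refractive index is taken to be 1, so light signals obey $\theta=|dl|$. We assume that there are no horizons: a signal can be followed for any number of laps, into the future and into the past. Each material point carries a clock-emitter-detector, a `ced' in the terminology of \cite{MC22}. Let $T_\pm(p)$ be the proper times after which the signals sent from the event $p$, towards increasing and decreasing $x$, return to their ced. The Sagnac delay is $\Delta T=T_+-T_-$.

The fibre is {\sl inextensible} if $\rho$ does not depend on $\tau$. We then choose $x$ so that $\rho=1$, and its period is the proper length $L$. In this case
\begin{equation}\label{btau}
b_\tau=\ip{X_x}{u}_\tau=\ip{e}{A}=:\alpha ,
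\end{equation}
the tangential acceleration. If $\alpha$ is bounded, the equations $d\tau/dx=b\pm1$ of the signals are globally Lipschitz, so there are automatically no horizons.

For a circle of radius $r$ rotating with rim speed $\beta$ one has \cite{MC22}
\begin{equation}\label{rim}
L=\frac{2\pi r}{\sqrt{1-\beta^2}},\qquad T_\pm=L(1\pm\beta),\qquad |A|=\frac{\beta^2}{r(1-\beta^2)} .
\end{equation}
So $\beta_a$ in \eqref{main} is the speed of the rim with proper length $L$ and proper acceleration $a$.

\section{Homogeneous synchronizations}

A {\sl synchronization} of the fibre is a smooth foliation of $\Sigma$ by closed spacelike curves, the {\sl leaves}, each meeting every worldline once. The tangent to a leaf is proportional to $e-ku$, for some function $k$ with $|k|<1$. Local clocks set in this way measure the time element $\theta+k\,dl$. The instantaneous speeds of light are therefore
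\[
c_\pm=\frac1{1\pm k}.
\]
Selleri's premise is that these speeds are the same all around the loop. Let us call a synchronization {\sl homogeneous} if $k$ is constant on each leaf. Its leaves must then be closed solutions of
\begin{equation}\label{leaf}
\frac{d\tau}{dx}=b-k\rho,\qquad k=\mbox{const.}
\end{equation}

Fix an event $p$ and follow the solution of \eqref{leaf} from $p$ for one lap of increasing $x$. For $k=-1$ it is a future-directed null curve, so it returns to the initial worldline after $p$. For $k=1$ it is a past-directed null curve, and returns before $p$. For intermediate $k$ the solution is trapped between these two, and its final value has a negative derivative with respect to $k$. Hence exactly one $k\in\,]-1,1[$ gives a closed curve through $p$.

Label these closed curves by their value $t$ of $\tau$ at $x=0$, and write them as $\tau=f(t,x)$. By the implicit function theorem $k(t)$ and $f$ are smooth. The function $N=f_t$ is periodic in $x$, equals 1 at $x=0$, and satisfies
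\begin{equation}\label{lapse}
N_x=(b_\tau-k\rho_\tau)N-k'\rho .
\end{equation}
If $k'=0$, this equation is linear homogeneous, so $N$ has no zeros. If $k'\ne0$, then $N_x$ has the same strict sign at every zero of $N$, which is impossible for a periodic function that has zeros. So $N>0$, and the curves foliate $\Sigma$. In the coordinates $(t,x)$,
\begin{equation}\label{theta}
\theta=N\,dt-k\,dl .
\end{equation}
Equations \eqref{lapse} and \eqref{theta} remain valid under any increasing change of the label $t$.

Suppose now that the fibre is {\sl stationary}, that is, its worldlines are the orbits of a one-parameter group of isometries of the induced metric. Loops fixed to a uniformly rotating platform are stationary, and so are belts running at constant speed. By uniqueness the group permutes the leaves, so $k$ is constant on $\Sigma$. If $t$ is the group parameter, $N$ and $\rho$ depend on $x$ only. Light obeys $N\,dt=(1\pm k)|dl|$, whence
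\begin{equation}\label{stat}
T_\pm=(1\pm k)\,N(x)\oint\frac{dl}{N}.
\end{equation}
As in \cite{MC22}, define the average speeds by dividing the length $(T_++T_-)/2$ by $T_\pm$. By \eqref{stat} they equal $1/(1\pm k)$, for every ced. We have proved:

\medskip
\n{\bf Proposition 1} {\sl Every closed fibre, in any motion, has one and only one homogeneous synchronization. If the fibre is stationary, this is also the only synchronization for which the instantaneous speeds of light equal the average speeds.} \hfill$\Box$
\medskip

For a stationary fibre, let $\tilde k(x)$ belong to any other synchronization invariant under the group. Then \eqref{theta} holds with $\tilde k$ and the same $N$, which is the norm of the generator. Computing $T_\pm$ again we find
\begin{equation}\label{mean}
k=\oint\tilde k\,\frac{dl}{N}\Big/\oint\frac{dl}{N}.
\end{equation}

\section{When is Selleri's synchrony inertial?}

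An inertial cs $\phi$ induces a synchronization of the fibre. Let $v_\parallel$ and $v_\perp$ be the components of the velocity $\vy$, in $\phi$, along and across the fibre. The unit tangent to a leaf is $(e-k_\phi u)/\sqrt{1-k_\phi^2}$. Taking its product with $u$ gives $k_\phi/\sqrt{1-k_\phi^2}=v_\parallel/\sqrt{1-|\vy|^2}$, that is,
\begin{equation}\label{kphi}
k_\phi=\frac{v_\parallel}{\sqrt{1-v_\perp^2}} .
\end{equation}
In particular $|k_\phi|\le|\vy|$, with equality exactly where $v_\perp=0$.

\subsection{Rotating platforms}

Let a smooth loop lie in the plane of a platform which rotates with angular speed $\omega>0$ about an axis at rest in $\phi$. Suppose that its homogeneous synchronization is induced by some inertial cs, of 4-velocity $U$.

The helical motion permutes the leaves. So they are orthogonal to all the vectors obtained by rotating $U$ about the axis, and hence to the average of these vectors. This average is a combination of $\phi$'s 4-velocity, with nonzero coefficient, and of the direction of the axis. The leaves are orthogonal to the axis, so they are leaves of $\phi$, and $k_\phi$ is constant.

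Let $r$ be the distance from the axis. Where $r$ is greatest the velocity is tangent to the loop, so $|k_\phi|=\omega r_{\max}$. But $|k_\phi|\le\omega r$ everywhere. Hence $r$ is constant. Conversely, on a centred circle $k_\phi$ is clearly constant.

Take next a centred circle of speed $\beta$, oriented in the sense of rotation, and a second loop which shares an arc with it and otherwise runs inside it. The circle has $k=\beta$. The second loop has $k<\beta$, by \eqref{mean} and \eqref{kphi}. By \eqref{leaf}, the two leaves issuing from an event at one end of the common arc reach the other end at different proper times.

\medskip
\n{\bf Proposition 2} {\sl For a smooth loop in the plane of a uniformly rotating platform, the synchronization which makes instantaneous and average speeds equal is induced by an inertial cs if and only if the loop is a circle centred on the axis. No equivalence relation of simultaneity which distinguishes the events of each worldline agrees with these synchronizations on all the loops of the platform.} \hfill$\Box$
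\medskip

Kassner \cite{K12} and Mamone-Capria \cite{MC22} objected that platforms with differently moving centres select different synchronies. As Kassner noted, one could reply by admitting only platforms whose centre is at absolute rest. Proposition 2 applies to a single platform, so that reply does not help here. One could still confine the criterion to centred circles, but it would then be a statement about their symmetry and not a law for the propagation of light.

\subsection{Conveyor belts}

Let an inextensible fibre move in a fixed plane of $\phi$ and be convex at all times. Suppose that $k_\phi$ has the same value $k\neq0$ at all events. Then the arc length $s=\sqrt{1-k^2}\,x$ measured in $\phi$ is a material coordinate. If $\ry(t,s)$ is the position at $\phi$'s time $t$, we have $\ry_s\cdot\ry_{st}=0$. In terms of the curvature $\chi\ge0$ this reads $\partial_sv_\parallel=\chi v_\perp$.

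Put $v_\perp=\sin\psi$, with $|\psi|<\pi/2$. By \eqref{kphi}, $v_\parallel=k\cos\psi$, and so
\[
(\chi+k\psi_s)\sin\psi=0 .
\]
If $\psi$ had no zeros at some time, we would get $\oint\chi\,ds=0$, which is false. On a maximal arc where $\psi\ne0$, the function $\psi$ would be monotone and would vanish at both ends, which is absurd. Hence $\psi\equiv0$, $\ry_t=k\ry_s$, and $\ry(t,s)=\ry(0,s+kt)$. The converse is immediate from \eqref{kphi}.

\medskip
\n{\bf Proposition 3} {\sl Let an inextensible fibre remain convex in a fixed plane of $\phi$. The synchrony of $\phi$ gives constant and unequal one-way speeds of light if and only if the fibre slides with constant nonzero speed along a track at rest in $\phi$.} \hfill$\Box$
\medskip

Within this class, then, the rim and the conveyor are the only arrangements that behave as Selleri expected.

\section{How much acceleration does the Sagnac effect need?}

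Let the fibre be inextensible, with $|A|\le a$ on $\Sigma$, and otherwise arbitrary. We choose units with $L=1$ and put
\[
\ep=a,\qquad \de=\sqrt\ep,\qquad 0<\de\le10^{-3}.
\]
We use the homogeneous synchronization of Proposition 1. A bar denotes the mean over $x$ on a leaf, and $\|\cdot\|$ is the corresponding $L^2$ norm.

The argument combines the classical virial identity with Wirtinger's inequality: a $2\pi$-periodic function of zero mean has no greater $L^2$ norm than its derivative. As in Hurwitz's proof of the isoperimetric inequality, Fourier series measure the departure from a circle. The difficulty is that the relativistic corrections have no definite sign. We shall show that they are all quadratic in this departure, and smaller than the loss which it causes.

Label the leaves by $t=\ol\tau$, which ranges over $\mathbb R$. Then $\ol N=1$, and by \eqref{btau} and \eqref{lapse}
\begin{equation}\label{basic}
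X_t=Nu,\qquad X_x=e-ku,\qquad N_x=\alpha N-k' .
\end{equation}
Put $g(t)=\ol{|\alpha|N}\le\ep$. The last equation gives $k'=\ol{\alpha N}$ and $\ol{|N_x|}\le2g$. Therefore
\begin{equation}\label{g}
|k'|\le g,\qquad |N-1|\le g .
\end{equation}

\subsection{Relative velocities}

Let $\zeta$ be the relative rapidity of $u(t,x)$ and $u(t,x')$. There is a null linear form $\ell$, nonnegative on future causal vectors, which takes the values $1$ and $\exp\zeta$ on these two vectors. Since $\ell$ is null, $|\ell(A)|\le\ep\,\ell(u)$. So along each worldline $|\partial_t\log\ell(u)|\le\ep_1:=\ep(1+\ep)$.

Light passes from either worldline to the other, along the shorter arc, in a $t$-interval of at most $d=1/(1-\ep)$. Hence, for $H>0$, the increase of $\ell(X)$ along $x'$ over $[t-H,t+H]$ is at most its increase along $x$ over $[t-H-d,t+H+d]$. This gives
\[
2H(1-\ep)\exp(\zeta-\ep_1H)\le2(H+d)(1+\ep)\exp\big(\ep_1(H+d)\big).
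\]
With $H=1/\de$ we obtain
\[
\zeta\le d\de+\log\frac{1+\ep}{1-\ep}+\ep_1\Big(\frac2\de+d\Big)<4\de .
\]

Fix a leaf, and let $U$ be the unit vector along $\ol u$. Time components, marked by the index 0, and spatial parts, in boldface, will refer to $U$. The vectors within rapidity $4\de$ of a given one form a convex cone, so every $u$ on the leaf is within rapidity $4\de$ of $U$. In particular $|e^0|\le u^0\tanh4\de$. The leaf is closed, so $\ol e=k\ol u$, and
\begin{equation}\label{k}
|k|\le\tanh4\de\le4\de .
\end{equation}

Put $\g=(1-k^2)^{-1/2}\le1.00001$, and introduce the orthonormal vectors
\[
E=\g X_x,\qquad n=\g(u-ke),\qquad\mbox{so that}\quad u=\g(n+kE).
\]
The rapidity $\sigma$ of $n$ relative to $U$ is at most $8\de$. Put
\[
S=\sinh\sigma\le9\de,\qquad \eta=\|S\|,\qquad m=\ol{\cosh\sigma}.
\]
A unit vector orthogonal to $n$ has time component at most $S$ in absolute value; in particular $|E^0|\le S$. Since $\ol E=0$, we have $\ol u=\g mU$. Also $\cosh\sigma-1=S\tanh(\sigma/2)=S^2/(1+\cosh\sigma)$, so that
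\begin{equation}\label{m}
m^2-1\ge2(m-1)\ge0.9\,\eta^2,\qquad
|u^0-\g|=\g\,|\cosh\sigma-1+kE^0|\le8\g\de S .
\end{equation}

\subsection{Departure from a circle}

The leaf has length $2\pi R$, where $R=1/(2\pi\g)$ lies between $0.159$ and $0.16$. Define
\[
Z=\frac{X-\ol X}{R}=(\zy,z^0),\qquad W=\frac A\ep=(\wy,w^0),\qquad \lambda=\frac{\|\alpha\|}{\ep}.
\]
A dot denotes the derivative with respect to the angle $2\pi x$, so $\dot Z=E$. We have
\[
|\dot\zy|^2=1+(E^0)^2,\quad |\dot\zy|\le1.01,\quad |\wy|^2\le1+(w^0)^2,\quad |w^0|\le5\de,\quad \|z^0\|\le\eta .
\]
The fourth relation holds because $W$ is orthogonal to $u$, and the last is Wirtinger's inequality.

Since $\ip Wn=-\g k\alpha/\ep$, the vector $W$ is the sum of $(\g k\alpha/\ep)\,n$ and a vector orthogonal to $n$ of length at most $\g$. Hence
\begin{equation}\label{w0}
\|w^0\|\le1.01\,\eta+5\de\lambda .
\end{equation}

The departure from uniform circular motion is measured by
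\[
D=\|\zy+\wy\|^2+\big(\|\dot\zy\|^2-\|\zy\|^2\big),\qquad Q=7\sqrt D+\eta .
\]
Both terms of $D$ are nonnegative. From $2\,\ol{\zy\cdot\wy}=D-\|\dot\zy\|^2-\|\wy\|^2$ and \eqref{w0} we get
\begin{equation}\label{ZW}
\ol{\ip ZW}\ge\frac D2-1-\frac12\big(\eta+\|w^0\|\big)^2\ge\frac D2-1-5\eta^2-25\ep\lambda^2 .
\end{equation}

Write $\zy=\zy_1+\zy_2$, where $\zy_1$ is the first Fourier harmonic. By Parseval's identity,
\[
\|\zy_2\|^2\le D/3,\qquad \|\dot\zy_2\|^2\le4D/3 .
\]
There is a pure second harmonic $P$ such that
\[
|\dot\zy_1|^2=\|\dot\zy_1\|^2+P,\qquad |\zy_1|^2=\|\dot\zy_1\|^2-P .
\]
Adding these equations shows that $|\zy_1|$ and $|\dot\zy_1|$ are at most $1.5$. Differentiating the second gives $\|\zy_1\cdot\dot\zy_1\|=\|P\|$. Moreover
\[
\|P\|\le\big\||\dot\zy_1|^2-1\big\|\le\|(\dot\zy_1+\dot\zy)\cdot\dot\zy_2\|+\|(E^0)^2\|\le2.9\sqrt D+0.01\,\eta .
\]
Since $\zy\cdot\dot\zy=\zy_1\cdot\dot\zy_1+\zy_1\cdot\dot\zy_2+\zy_2\cdot\dot\zy$, it follows that
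\begin{equation}\label{zz}
\|\zy\cdot\dot\zy\|\le5.5\sqrt D+0.01\,\eta .
\end{equation}

This estimate has two consequences. First,
\[
\g\alpha/\ep=\ip WE=(\zy+\wy)\cdot\dot\zy-\zy\cdot\dot\zy-w^0E^0 ,
\]
so that
\begin{equation}\label{lam}
\lambda\le Q,\qquad g\le(1+\ep)\ep\lambda\le1.01\,\ep Q .
\end{equation}
Second, $\ip ZW=\zy\cdot(\zy+\wy)-|\zy|^2-z^0w^0$. By Wirtinger's inequality, $|\zy|^2$ differs from its mean by at most $2\|\zy\cdot\dot\zy\|$ in $L^2$. Thus the $L^1$ distance of $\ip ZW$ from a constant is at most
\[
1.01\sqrt D+2\|\zy\cdot\dot\zy\|+5\de\eta\le2Q .
\]
As $N-1$ has zero mean, \eqref{g}, \eqref{ZW} and \eqref{lam} give
\begin{equation}\label{NZW}
\ol{N\ip ZW}\ge\frac D2-1-5\eta^2-28\ep Q^2 .
\end{equation}

\subsection{The virial identity}

Consider the Poincar\'e-invariant quantity
\[
J(t)=\ol{\ip{X-\ol X}{u}}=R\;\ol{\zy\cdot{\bf u}-z^0(u^0-\g)} .
\]
Since $|{\bf u}|\le5\de$ and $\|\zy\|\le1.01$, we have $|J|\le\de$, using \eqref{m} for the second term. Differentiating the first expression by means of \eqref{basic},
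\begin{align*}
J'&=-1-\ip{\ol{Nu}}{\ol u}+\ep R\,\ol{N\ip ZW}\\
&=\g^2k^2+\g^2(m^2-1)+\g m\,\ol{(N-1)(u^0-\g)}+\ep R\,\ol{N\ip ZW}.
\end{align*}
By \eqref{g}, \eqref{m} and \eqref{lam}, the third term is at most $9\de\ep\eta Q\le0.01(\eta^2+\ep^2Q^2)$ in absolute value. Put
\[
F(k)=\g^2k^2-\ep R=\frac{k^2}{1-k^2}-\frac{\ep}{2\pi}\sqrt{1-k^2}.
\]
Inserting \eqref{m} and \eqref{NZW}, and then using $Q^2\le98D+2\eta^2$, we find
\begin{equation}\label{vir}
J'\ge F(k)+0.079\,\ep D+0.8\,\eta^2-5\ep^2Q^2\ge F(k)+\frac{\ep Q^2}{2000}.
\end{equation}

The function $F$ is even and convex, and its positive zero is $\beta_a$. We have $0.398\,\de\le\beta_a\le0.4\,\de$ and $0.79\,\de\le F'(\beta_a)\le\de$. By convexity, $|k|\le\beta_a+F(k)/F'(\beta_a)$. Integrating over any interval $I=[t_1,t_2]$ and using \eqref{vir},
\begin{equation}\label{kint}
\int_I|k|\,dt\le\beta_a|I|+2.6-\frac{\de}{2000}\int_IQ^2dt .
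\end{equation}

\subsection{Return times}

It remains to pass from $k$ to the readings of the ceds. The area element of $\Sigma$ is $d\mu=d\tau\,dx=N\,dt\,dx$. The region $\Sigma_I$ between the leaves $t_1$ and $t_2$ has area $|I|$. Let $\Av_I$ denote the $\mu$-average over $\Sigma_I$, in which each piece of fibre is weighted by its proper length and its elapsed proper time.

Unroll the cylinder. Let ${\cal T}(p)$ be the triangle bounded by one lap of the leaf through $p$, one lap of the $+$ signal from $p$, and the worldline of the ced. Along the signal $dt/dx=(1+k)/N\le1.01$, so the triangle has height less than 2 and area less than 1. By \eqref{theta} and \eqref{basic}, $d\theta=\alpha N\,dx\wedge dt$. Stokes' theorem gives the exact formula
\begin{equation}\label{stokes}
T_+(p)=1+k(p)+\int_{{\cal T}(p)}\alpha\,d\mu .
\end{equation}
Reversing $x$ gives the formula for $T_-$, with $k$ and $\alpha$ replaced by their opposites. With \eqref{k}, it follows that at every event
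\begin{equation}\label{point}
|\Delta T|\le8\de+2\ep\le9\de .
\end{equation}

The integral in \eqref{stokes} is of first order in $\alpha$. We now show that its average is of second order, up to boundary terms.

Fix $q=(t,x)$. The events $p$ with $q\in{\cal T}(p)$ fill the triangle
\[
\{(t-s,x-y):\ 0<y<1,\ 0<s<h(y)\},
\]
where $s=h(y)$ is the $+$ signal through $q$, followed backwards. Let $V(q)<1$ be its area. This triangle lies wholly inside or wholly outside $\Sigma_I$, according as $t$ belongs to $I$ or not, unless $t\in[t_1,t_1+2]\cup[t_2,t_2+2]$. By Fubini's theorem,
\begin{equation}\label{fub}
\Big|\int_{\Sigma_I}(T_+-1-k)\,d\mu-\int_{\Sigma_I}\alpha V\,d\mu\Big|\le4\ep .
\end{equation}

Put $G(t)=\int_{t-2}^tg$. Along the signal $N\,ds=(1+k)\,dy$, so \eqref{g} gives $|h(y)-(1+k(t))y|\le2G(t)$. It also gives $|V-\int_0^1h\,dy|\le G(t)$. Hence
\[
\Big|V-\frac{1+k(t)}2\Big|\le3G(t).
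\]
Recalling that $\ol{\alpha N}=k'$, we obtain
\[
\Big|\int_{\Sigma_I}\alpha V\,d\mu\Big|\le\Big|\int_I\frac{(1+k)k'}{2}\,dt\Big|+3\int_IgG\,dt\le4\de+6\int_Ig^2dt+3\ep^2 .
\]
Here the first integrand is a total derivative, and in the second we used $2g(t)g(t-s)\le g(t)^2+g(t-s)^2$ and $g\le\ep$. Together with \eqref{lam} and \eqref{fub}, and the same argument for $T_-$, this yields
\[
\Big|\int_{\Sigma_I}(T_\pm-1)\,d\mu\mp\int_Ik\,dt\Big|\le0.01+7\ep^2\int_IQ^2dt .
\]
Since $7\ep^2<\de/4000$, we conclude from \eqref{kint} that
\begin{equation}\label{final}
|\Av_IT_\pm-1|\le\beta_a+\frac3{|I|}-\frac{\de}{4000}\,\Av_IQ^2 .
\end{equation}

\subsection{The optimal bound}

By \eqref{rim}, the rotating circle attains \eqref{final} in the limit $|I|\to\infty$.

Call a motion {\sl periodic} if $X(t+t_0,x+x_0)=\Lambda X(t,x)$ for some Poincar\'e transformation $\Lambda$ and constants $t_0>0$ and $x_0$. Then $Q$ is continuous and periodic in $t$. So, by \eqref{final}, a long-time mean delay of $\pm2\beta_a$ forces $Q\equiv0$.

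Suppose that $Q\equiv0$. From $\eta=0$, we have $n=U$ and each leaf lies in a hyperplane orthogonal to $U$. From $D=0$, the curve $\zy$ is a first harmonic of unit speed, hence a unit circle, and $\wy=-\zy$. From \eqref{lam}, \eqref{g} and \eqref{w0}, we get $N=1$, $k'=0$ and $W=-Z$. Then $d\ol u/dt=\ol A=0$, so $U$ is constant. Finally $X_t=\g U+\g^2kX_x$, whence
\[
X(t,x)=\g tU+X(0,x+\g^2kt).
\]
This is a circle rotating uniformly with speed $|k|$. Restoring the units, we have proved:

\medskip
\n{\bf Proposition 4} {\sl Let an inextensible closed fibre of proper length $L$ move in any way, with all proper accelerations at most $a$, where $0<aL\le10^{-6}c^2$. Let $\beta_a$ be defined by \eqref{main}.

(i) Every reading of every ced satisfies $|\Delta T|\le9\sqrt{aL^3}/c^2$.

(ii) Between any two leaves of the homogeneous synchronization, separated by a mean proper time $|I|$,
\[
\Big|\Av_IT_\pm-\frac Lc\Big|\le\frac Lc\Big(\beta_a+\frac{3L}{c|I|}\Big).
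\]
In particular $\limsup_{|I|\to\infty}|\Av_I\Delta T|\le2L\beta_a/c$.

(iii) The last bound is attained by the circle rotating uniformly with speed $c\beta_a$, and by no other periodic motion.} \hfill$\Box$
\medskip

The hypothesis on $aL$ allows a kilometre of fibre to undergo accelerations of $10^7\,{\rm m/s^2}$. The number $10^{-6}$ is only what the rough estimates above provide, but some restriction on $aL$ is necessary, as the following example shows.

Take $c=1$ and a platform with $\omega=1$, so that $N=\sqrt{1-r^2}$. Form a loop from a centred circle of radius $\beta$ and proper length $L_0=2\pi\beta/\sqrt{1-\beta^2}$, together with a detour of the same length in a meridian half-plane. Let all of the detour, except for a bounded length, lie in $r\le1/2$. The corners can be rounded with arbitrarily small effect on the integrals. The detour has $k_\phi=0$, so by \eqref{stat} and \eqref{mean}
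\[
\Av\,\Delta T=\frac{2\beta L_0}{\sqrt{1-\beta^2}}\cdot\frac{\oint N^2dl}{\oint N\,dl}.
\]
As $\beta\to1$ the last factor eventually exceeds $1/3$, while $L=2L_0$. Thus $\Av\,\Delta T/L$ is unbounded, whereas $2\beta_a<2$.

\section{The zero acceleration argument again}

In Selleri's limit the acceleration tends to zero, but the length grows. The dimensionless product $aL/c^2=2\pi\beta^2(1-\beta^2)^{-3/2}$ does not change at all.

Proposition 4 shows that this cannot be avoided by a different design. Suppose that an inextensible fibre sustains a mean delay $2L\beta/c$, with $0<\beta\le3\cdot10^{-4}$. Then, whatever its shape and motion,
\[
\frac{aL}{c^2}\ge\frac{2\pi\beta^2}{(1-\beta^2)^{3/2}} .
\]
Selleri's own disc is already the most economical arrangement. If instead $aL/c^2\to0$, then by \eqref{stokes} and \eqref{k} the return times $cT_\pm/L$ tend to 1, uniformly over all motions and all events. The rate $\sqrt{aL}/c$ is optimal, as the circle shows. So the observable anisotropy is continuous at zero acceleration once the acceleration is measured on the scale of the apparatus. This conclusion concerns readings of single clocks, and does not depend on adopting standard synchrony.

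The same applies to the linear Sagnac effect. One ced on a belt may be inertial throughout a measurement, but the whole belt cannot be. There is no conflict with Wucknitz's observation that the delay can be computed without mentioning the acceleration \cite{Wu04}. In a space-time with a closed spatial dimension an unaccelerated loop does show the effect. In Minkowski space-time the loop can be kept closed only by accelerating it, and Proposition 4 says by how much. It is essential here that the ceds be attached to the fibre: a detector moving past a fixed guide, as in the wagon experiment of \cite{MC22}, is a different arrangement.

\section{Concluding remarks}

Selleri was right that homogeneity singles out a synchronization, and this holds for every closed fibre in every motion. That synchronization, however, belongs to the fibre. It coincides with an inertial synchrony on the rim and on the conveyor, but for no other plane loop on a rotating platform, and two loops on the same platform can disagree about it.

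The homogeneous synchronization is nevertheless useful: its leaves are the ones on which the virial identity gives the exact optimal bound for the Sagnac effect. Three problems are left open. The first is the largest value of $aL/c^2$ up to which the circle remains optimal. The second is the best constant in the bound for a single reading. The third is the extension to fibres with refractive index different from 1.

\end{document}
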